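# Relativistic and Newtonian κ-spacetimes from one affine Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the results of de Azcárraga and Pérez Bueno on the pseudoextended κ-Poincaré algebra, its two Galilean counterparts and their covariant differential calculi. Rotations, boosts and coordinates are realized as affine maps of a five-dimensional space. The closure of these maps under commutation implies the Hopf algebra axioms, and is equivalent to the consistency and covariance of the calculus. The nonrelativistic and undeformed limits are special values of the parameters.

## 1. Introduction

The κ-Poincaré algebra $\mathcal P_\kappa$ [1] is a bicrossproduct acting on a noncommutative spacetime $\mathcal M_\kappa$ [2]. The covariant calculus on $\mathcal M_\kappa$ found by Sitarz [3] contains a fifth one-form. De Azcárraga and Pérez Bueno [4] traced this form to a central generator $\Xi$ and determined the nonrelativistic limits. Their paper has no numbered theorem; its main result, which we prove here, consists of the following statements.

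a) The pseudoextension $\tilde{\mathcal P}_\kappa$ is a cocycle bicrossproduct of $\mathcal P_\kappa$ and $\mathcal U(\Xi)$, with the coaction and cocycle (4.3). Its spacetime, enlarged by the coordinate $\chi$ dual to $\Xi$, has a bicovariant and Lorentz covariant calculus with basis $dx_\mu,d\chi$. The fifth form of [3] is $dx_0+d\chi/mc$.

b) If $\kappa$ is replaced by $\hat\kappa c$, the limit $c\to\infty$ gives a deformed extended Galilei Hopf algebra $\tilde{\mathcal G}_{(m)\hat\kappa}$, with a nontrivial cocycle, and a covariant calculus on its enlarged spacetime. For both the algebra and the calculus, this limit commutes with $\hat\kappa\to\infty$.

c) If $\kappa$ is replaced by $\tilde\kappa/c$, then $\mathcal P_\kappa$ contracts to a bicrossproduct Hopf algebra $\mathcal G_{\tilde\kappa}$ (found in another basis in [5]). The pseudoextension and the enlarged calculus have no limit.

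d) The spacetime $\mathcal N_{\tilde\kappa}$ of $\mathcal G_{\tilde\kappa}$ has no covariant calculus based on $dt,dx_i$, even if a scalar form is added. If the added form obeys $V_k\triangleright\varphi=m\,dx_k$ and $J_k\triangleright\varphi=0$, the calculi form the one-parameter family (7.2).

We also recover the Casimir operators of the two Galilean algebras.

The method of [4] is to start from $\mathcal P_\kappa$, solve the covariance equations on each spacetime, and then test the Jacobi, Leibniz and bicrossproduct conditions. The sequel [6] observes that $\tilde{\mathcal G}_{(m)\hat\kappa}$ is also an ordinary bicrossproduct. The work closest to ours concerns $\mathcal P_\kappa$ itself. Its relations are derived from a factorization of $SO(1,4)$ in [7,8], in the spirit of [2], and the calculus of [3] is identified with the vector representation in [9].

We adopt that idea, but use an *affine* representation, which includes $\chi$ and stays faithful in all the limits. The single table (2.4) then gives every algebra and every calculus, and no property of $\mathcal P_\kappa$ has to be assumed. Two standard Hopf algebra constructions are used. They are proved in Appendix A.

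## 2. An affine Lie algebra and its κ-spacetimes

We write the generators and coordinates of [4] as

$$M_i=J_i,\quad N_i=cV_i,\quad P_i=X_i,\quad P_0=X_t/c,\quad \Xi=Y/m,\qquad x_0=ct,\quad \chi=ms,$$

and put

$$\eta=1/c^2,\qquad a=1/\kappa c,\qquad b=c/\kappa. \tag{2.1}$$

From now on $\eta,a,b$ are real numbers which may vanish. In the *eleven-generator case* they satisfy $a=\eta b$. In the *ten-generator case* we omit $s$, set $Y=0$ and leave $\eta,a$ arbitrary.

In both cases let $W$ have basis $e_1,e_2,e_3,\tau,n$, with the symmetric form whose only nonzero entries are

$$(e_i,e_j)=\delta_{ij},\qquad(\tau,n)=1,\qquad(\tau,\tau)=-\eta. \tag{2.2}$$

For $\eta=0$ this is the Bargmann metric [10]. Write $(u\wedge v)\omega=(v,\omega)u-(u,\omega)v$ and define

$$\begin{gathered}\epsilon_{ijk}J_k=e_j\wedge e_i,\qquad V_i=e_i\wedge\tau,\\ \rho(x_i)=a\,e_i\wedge n,\qquad\rho(t)=a\,\tau\wedge n,\qquad\rho(s)=b(1-\tau\wedge n),\\ dx_i=e_i,\qquad dt=\tau,\qquad ds=n.\end{gathered} \tag{2.3}$$

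Thus $J_ie_j=\epsilon_{ijk}e_k$, $J_i\tau=J_in=0$, and the other maps act by

$$\begin{array}{c|ccc} & e_j&\tau&n\\ \hline V_i&-\delta_{ij}\tau&-\eta e_i&e_i\\ \rho(x_i)&-a\delta_{ij}n&ae_i&0\\ \rho(t)&0&a(\tau+\eta n)&-an\\ \rho(s)&be_j&-an&2bn\end{array} \tag{2.4}$$

Let $\mathfrak h=\langle J_i,V_i\rangle$ and $\mathfrak m=\langle x_i,t,s\rangle$. We identify $h\in\mathfrak h$ with $(h,0)$ and $x\in\mathfrak m$ with $(\rho(x),dx)$ in the Lie algebra of affine maps of $W$, whose bracket is

$$[(L,u),(L',u')]=([L,L'],\,Lu'-L'u).$$

The generators are linearly independent for all values of the parameters. Under rotations $J_i,V_i,x_i$ are vectors and $t,s$ are scalars. The remaining brackets are

$$\begin{gathered}[x_i,x_j]=[s,t]=0,\qquad[x_i,t]=ax_i,\qquad[s,x_i]=bx_i,\qquad[V_i,V_j]=-\eta\epsilon_{ijk}J_k,\\ [V_i,x_j]=-\delta_{ij}t+a\epsilon_{ijk}J_k,\qquad[V_i,t]=-\eta x_i-aV_i,\qquad[V_i,s]=x_i+bV_i.\end{gathered} \tag{2.5}$$

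Their translation parts are read from (2.4). So are their linear parts, by the rule $[L,u\wedge v]=Lu\wedge v+u\wedge Lv$ for skew $L$. For example, $[V_i,e_j\wedge n]=-\delta_{ij}\tau\wedge n+e_j\wedge e_i$ and $[V_i,\tau\wedge n]=-\eta\,e_i\wedge n-V_i$.

Hence $\mathfrak l=\mathfrak m\oplus\mathfrak h$ is a Lie algebra with subalgebras $\mathfrak m$ and $\mathfrak h$. The spacetime algebra is $\mathcal U(\mathfrak m)$.

The translation generators are coordinates on the simply connected group $M$ of $\mathfrak m$:

$$g=e^xe^y,\qquad x=X_jx_j,\qquad y=X_tt+Ys.$$

Put $w=bY-aX_t$ and $E=e^w$. Since $[x_i,y]=-wx_i$, the group law makes $X_t$ and $Y$ primitive and gives

$$\Delta X_i=X_i\otimes1+E\otimes X_i,\qquad g^{-1}\dot g=E^{-1}\dot X_jx_j+\dot X_tt+\dot Ys. \tag{2.6}$$

Let $\mathcal T$ be the Hopf algebra of functions generated by $X_i,X_t,Y,e^{\pm aX_t},e^{\pm bY}$. For $h\in\mathfrak h$ decompose

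$$\mathrm{Ad}_{g^{-1}}h=\mu_h(g)+\beta_h(g)\in\mathfrak m\oplus\mathfrak h,$$

and let $\hat h$ be the vector field on $M$ given by $g^{-1}\dot g=\mu_h(g)$. Provided that $\hat h\mathcal T\subset\mathcal T$ and $\beta_h\in\mathcal T\otimes\mathfrak h$, Appendix A shows that

$$[f,h]=\hat hf\quad(f\in\mathcal T),\qquad\Delta h=h\otimes1+\beta_h \tag{2.7}$$

make $K=\mathcal U(\mathfrak h)\otimes\mathcal T$ a bicrossproduct Hopf algebra. We write $\beta_h=h^{(1)}\otimes h^{(2)}$.

It remains to compute $\mathrm{Ad}_{g^{-1}}$. For rotations it gives $J_i+E^{-1}\epsilon_{ijk}X_jx_k$. For boosts, the series for $\mathrm{Ad}_{e^{-x}}$ stops at second order:

$$\mathrm{Ad}_{e^{-x}}V_i=V_i-X_it+a\epsilon_{ijk}X_jJ_k+aX_ix-\tfrac a2\mathbf X^2x_i.$$

Next, $[V_i,y]=wV_i+zx_i$ with $z=Y-\eta X_t$. The map $[\,\cdot\,,y]$ therefore has square $w^2$ on $\langle V_i,x_i\rangle$, and

$$\mathrm{Ad}_{e^{-y}}V_i=EV_i-E^{-1}Fx_i,\qquad F=z\,\frac{1-E^2}{2w}.$$

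Here $F=(1-E^2)/2b$ for eleven generators and $F=\eta(1-E^2)/2a$ for ten, with the value $-z$ if the denominator vanishes. Altogether,

$$\mathrm{Ad}_{g^{-1}}V_i=EV_i+a\epsilon_{ijk}X_jJ_k-X_it-E^{-1}\left\{\left(F+\tfrac a2\mathbf X^2\right)x_i-aX_ix\right\}.$$

Comparison with (2.6) shows that both provisos hold and that (2.7) reads

$$\begin{gathered}[J_i,X_j]=\epsilon_{ijk}X_k,\qquad[J_i,X_t]=0,\qquad[V_i,X_t]=X_i,\qquad Y\text{ central},\\ [V_i,X_j]=\delta_{ij}\left(F+\tfrac a2\mathbf X^2\right)-aX_iX_j,\\ \Delta J_i=J_i\otimes1+1\otimes J_i,\qquad\Delta V_i=V_i\otimes1+E\otimes V_i+a\epsilon_{ijk}X_j\otimes J_k.\end{gathered} \tag{2.8}$$

The antipode axiom gives $S(X_i)=-E^{-1}X_i$ and $S(V_i)=-E^{-1}(V_i-a\epsilon_{ijk}X_jJ_k)$.

For the values (2.1), these are the defining relations of $\mathcal P_\kappa$ (ten generators) and of $\tilde{\mathcal P}_\kappa$ (eleven). In the latter case $E=\exp(-(P_0-mc\Xi)/\kappa)$.

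## 3. Covariant differential calculus

Regard $\mathcal U(\mathfrak m)$ as the distributions on $M$ supported at the identity. Then $x_i,t,\chi$ are dual to $X_i,X_t,\Xi$. Transposing $\hat h$ and multiplication by $f$ gives an action of $K$, and by (A.3) this makes $\mathcal U(\mathfrak m)$ a module algebra. Expanding $\mathrm{Ad}_{g^{-1}}h$ to first order at $g=1$, we find for every $x\in\mathfrak m$

$$\begin{gathered}f\triangleright x=f(1)x+\langle f,x\rangle,\qquad h\triangleright x=[h,x]_{\mathfrak m},\\ (h^{(1)}\triangleright x)\otimes h^{(2)}=x\otimes h+1\otimes[h,x]_{\mathfrak h}.\end{gathered} \tag{3.1}$$

As in [3,4], we consider bicovariant calculi $(\Gamma,d)$ [11] with a basis of bi-invariant forms. The span $W$ of this basis, arbitrary for the moment, contains $d\mathfrak m$. It is an $\mathfrak h$-module on which $\mathcal T$ acts by the counit. For $\omega\in W$ the commutator $[x,\omega]$ is again invariant, so it equals $\rho(x)\omega$ for some $\rho(x)\in\mathrm{End}\,W$. The calculus is *covariant* if the action of $K$ extends to $\Gamma$ through the coproduct and commutes with $d$.

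*Linear maps $\rho$ and $d$ on $\mathfrak m$ define a covariant calculus if and only if $h\mapsto(h,0)$, $x\mapsto(\rho(x),dx)$ is an affine representation of $\mathfrak l$ on $W$.*

To prove this, write $\Gamma$ as the quotient of $\mathcal U(\mathfrak m)\otimes W\otimes\mathcal U(\mathfrak m)$ by the sub-bimodule generated by

$$R(x,\omega)=x\omega-\omega x-\rho(x)\omega.$$

The Jacobi identity requires $\rho$ to be a representation of $\mathfrak m$. When it is, $\Gamma=W\otimes\mathcal U(\mathfrak m)$, with $x(\omega\otimes u)=\rho(x)\omega\otimes u+\omega\otimes xu$. The map $d$ extends to a derivation exactly when $d[x,x']=\rho(x)dx'-\rho(x')dx$. These two conditions are the linear and translation parts of the brackets $[\mathfrak m,\mathfrak m]$. Bicovariance is automatic, since the coactions send $R$ to $1\otimes R$ and $R\otimes1$. This much is well known [3,12].

Now (3.1) gives $f\triangleright R=f(1)R$ and

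$$h\triangleright R(x,\omega)=R(h\triangleright x,\omega)+R(x,h\omega)+\left\{\rho([h,x]_{\mathfrak m})+[h,x]_{\mathfrak h}-[h,\rho(x)]\right\}\omega.$$

Since $W$ embeds in $\Gamma$, the action descends to $\Gamma$ exactly when

$$[h,\rho(x)]=\rho([h,x]_{\mathfrak m})+[h,x]_{\mathfrak h}. \tag{3.2}$$

By Leibniz's rule, $d$ commutes with the action exactly when it does so on generators, that is, when $h\,dx=d[h,x]_{\mathfrak m}$. These last two conditions are the linear and translation parts of the brackets $[\mathfrak h,\mathfrak m]$, which proves the criterion.

But $\mathfrak l$ was defined by an affine representation. Hence *for all values of the parameters, the last three rows of (2.4) are the commutators $[x,\omega]$ of a covariant calculus*, the last row being omitted for ten generators. In the ten-generator case $n=-[x_1,dx_1]/a$ when $a\ne0$, so $\Gamma$ is then still generated by differentials.

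## 4. The pseudoextended algebra and its cocycle

In relativistic variables, (2.4) is the enlarged calculus of [4]:

$$\begin{aligned}&[x_i,dx_j]=-\delta_{ij}\frac{d\chi}{\kappa mc},&&[x_i,dx_0]=\frac{dx_i}\kappa,&&[x_i,d\chi]=0,\\ &[x_0,dx_j]=0,&&[x_0,dx_0]=\frac{dx_0}\kappa+\frac{d\chi}{\kappa mc},&&[x_0,d\chi]=-\frac{d\chi}\kappa,\\ &[\chi,dx_j]=\frac{mc}\kappa dx_j,&&[\chi,dx_0]=-\frac{d\chi}\kappa,&&[\chi,d\chi]=\frac{2mc}\kappa d\chi.\end{aligned} \tag{4.1}$$

The form $\phi=c(\tau+\eta n)=dx_0+d\chi/mc$ is annihilated by $\mathfrak h$ and satisfies $[x_\mu,\phi]=dx_\mu/\kappa$. Written in terms of $\phi$, the first two rows are the calculus of [3], in the normalization of [4].

For the cocycle we take eleven generators, $b\neq0$ and any $\eta$, so as to cover the Galilean case too. The central Hopf subalgebra $\mathcal U(\Xi)$ is $A=\mathbb R[Y,e^{\pm bY}]$. Setting $Y=0$ gives the quotient $\pi:K\to H$ onto the ten-generator algebra. By Appendix A, any $A$-linear coalgebra map $p:K\to A$ with $p(1)=1$ exhibits $K$ as a cocycle bicrossproduct of $H$ and $A$.

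One such map is $p_0(uf)=\varepsilon(u)r(f)$ for $u\in\mathcal U(\mathfrak h)$, where $r$ is restriction to the subgroup $X_i=X_t=0$. Indeed, $\mathfrak hK$ is a coideal by (2.7), and $r$ is a Hopf algebra map. This already proves that $K$ has the required structure.

The cocycle in [4] is normalized to be antisymmetric, which we arrange by conjugating $p_0$. Define a functional $\nu$ on $K$ by

$$\nu(V_if)=\frac1{4b}\frac{\partial f}{\partial X_i}(1),$$

and by $\nu(uf)=0$ for all other Poincaré–Birkhoff–Witt monomials $u$. Since $\nu$ vanishes on $\mathcal T$, the functional $\theta=\varepsilon+\nu$ has the convolution inverse $\varepsilon-\nu+\nu*\nu-\cdots$ (Appendix A). Both factor through $\pi$. Therefore

$$p(k)=\theta(k_{(1)})\,p_0(k_{(2)})\,\theta^{-1}(k_{(3)})$$

is again an $A$-linear coalgebra map. It equals $r$ on $\mathcal T$ and $\varepsilon$ on $\mathcal U(\mathfrak h)$. For $h\in\mathfrak h$, (2.7) gives

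$$p(hf)=\nu(hf_{(1)})\,r(f_{(2)})-r(h^{(1)}f_{(1)})\,\nu(h^{(2)}f_{(2)}). \tag{4.2}$$

In particular $p(V_iX_j)=\delta_{ij}(1-e^{2bY})/4b$, which is half of $p([V_i,X_j])$.

As $p$ annihilates $J_i,V_i,X_i,X_t$, the section $j$ of (A.4) sends each of these generators of $H$ to its namesake in $K$. Since $p(E)=e^{bY}$, (A.4) yields

$$\begin{gathered}\tilde\beta(X_i)=e^{bY}\otimes X_i,\quad\tilde\beta(V_i)=e^{bY}\otimes V_i,\quad\tilde\beta(X_t)=1\otimes X_t,\quad\tilde\beta(J_i)=1\otimes J_i,\\ \xi(V_i,X_j)=-\xi(X_j,V_i)=\delta_{ij}\frac{1-e^{2bY}}{4b},\end{gathered} \tag{4.3}$$

with $\xi=0$ on the other pairs of generators. These are the data of [4].

If $\eta\neq0$, replacing $X_t$ by $X_t-Y/\eta$ removes $Y$ from (2.6) and (2.8), so $K\cong H\otimes A$. Let $\iota:H\to K$ be the resulting Hopf algebra section. Then (A.4) gives $j=\iota*(Sp\iota)$, so $\xi$ is the coboundary of the cochain $Sp\iota$, as befits a pseudoextension. This proves a).

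## 5. The deformed extended Galilei algebra

Replacing $\kappa$ by $\hat\kappa c$ gives $\eta=1/c^2$, $b=1/\hat\kappa$ and $a=\eta b$. All the relations (2.4)–(2.8) are entire functions of $(\eta,b)$, because $E=e^{bz}$ and $F=(1-e^{2bz})/2b$. The limits $c\to\infty$ and $\hat\kappa\to\infty$ are thus the substitutions $\eta=0$ and $b=0$. They commute, and Secs. 2 and 3 apply at all four corners.

At $\eta=0$ we obtain $\tilde{\mathcal G}_{(m)\hat\kappa}$, in which

$$a=0,\qquad E=e^{m\Xi/\hat\kappa},\qquad[V_i,X_j]=\delta_{ij}F=\delta_{ij}\frac{\hat\kappa}2\left(1-e^{2m\Xi/\hat\kappa}\right).$$

The only nonzero commutators in its calculus are

$$[\chi,x_i]=\frac m{\hat\kappa}x_i,\qquad[\chi,dx_i]=\frac m{\hat\kappa}dx_i,\qquad[\chi,d\chi]=\frac{2m}{\hat\kappa}d\chi.$$

The cocycle structure is (4.3), with $H$ the undeformed Galilei enveloping algebra. If $\xi$ were a coboundary, there would be an algebra map $K\to A$ equal to the identity on $A$. Such a map would annihilate the commutator $[V_1,X_1]=F$, which is a nonzero element of $A$. This proves b).

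The Casimir operators of both Galilean algebras follow from the usual construction of spin. Let $\eta=0$, and extend the derivations $\hat h$ to the field of fractions of $\mathcal T$. Suppose that $\mathbf Q$ is $\mathbf X$ times a rotation invariant function and that $[V_i,Q_j]=\delta_{ij}$. Then $\mathbf V\times\mathbf Q$ rotates $\mathbf V$ and $\mathbf Q$ just as $\mathbf J$ does, and $[\mathbf V\times\mathbf Q,X_t]=\mathbf X\times\mathbf Q=0$. Hence the vector

$$\boldsymbol\Sigma=\mathbf J-\mathbf V\times\mathbf Q \tag{5.1}$$

commutes with $\mathbf V,\mathbf Q,X_t$. If $\mathbf X$ is a function of $\mathbf Q$ and $Y$, it follows that $\boldsymbol\Sigma^2$ is central.

Here $F$ is central and we may take $\mathbf Q=\mathbf X/F$. Moreover $[V_i,\mathbf X^2]=2FX_i$. This gives the central elements

$$C_1=2FX_t-\mathbf X^2,\qquad C_2=(F\mathbf J-\mathbf V\times\mathbf X)^2,\qquad C_3=\Xi.$$

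## 6. The deformed Galilei algebra as a bicrossproduct

Replacing $\kappa$ by $\tilde\kappa/c$ gives $a=1/\tilde\kappa$ and $b=c^2/\tilde\kappa$. For eleven generators, neither $E$ nor $[\chi,dx_i]=mb\,dx_i$ has a limit as $c\to\infty$.

For ten generators $b$ does not occur, and the limit is the substitution $\eta=0$. It gives $\mathcal G_{\tilde\kappa}$, defined by (2.6) and (2.8) with

$$F=0,\qquad E=e^{-X_t/\tilde\kappa},\qquad[V_i,V_j]=0.$$

By Sec. 2 this is the bicrossproduct of the undeformed algebra of rotations and Galilean boosts with $\mathcal T$. Its action and coaction,

$$f\triangleleft h=[f,h],\qquad\beta(J_i)=1\otimes J_i,\qquad\beta(V_i)=E\otimes V_i+a\epsilon_{ijk}X_j\otimes J_k,$$

are the limits of those of $\mathcal P_\kappa$. This proves c).

Since $[V_i,\mathbf X^2]=-aX_i\mathbf X^2$, the element $C_1=\mathbf X^2e^{aX_t}$ is central, and $\mathbf Q=2\mathbf X/a\mathbf X^2$ satisfies $[V_i,Q_j]=\delta_{ij}$. As $\mathbf X=2\mathbf Q/a\mathbf Q^2$, (5.1) supplies the second Casimir operator,

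$$C_2=-\tfrac{a^2}4C_1^2\boldsymbol\Sigma^2=-e^{2aX_t}\left(\mathbf X\times\mathbf V+\tfrac a2\mathbf J\,\mathbf X^2\right)^2.$$

## 7. Differential calculi on $\mathcal N_{\tilde\kappa}$

We keep ten generators, $\eta=0$ and $a=1/\tilde\kappa$. In any covariant calculus, (3.2) gives $[V_2,\rho(x_1)]=-aJ_3$. Applied to $dx_1$, this becomes

$$V_2\triangleright[x_1,dx_1]=-a\,dx_2. \tag{7.1}$$

If the basis consists of $dt$, the $dx_i$ and any number of scalar forms, the image of $V_2$ on its span is $\mathbb R\,dt$. This contradicts (7.1).

Now let the basis be $dx_i,dt,\varphi=mn$, transforming as in (2.4), and let $\rho'$ define any covariant calculus. By (3.2), the difference $D=\rho'-\rho$ satisfies $[h,D(x)]=D(h\triangleright x)$. Thus $D(t)=-[V_1,D(x_1)]$ is determined by the $D_i=D(x_i)$. Rotational covariance gives

$$D_i\tau=\alpha_1e_i,\qquad D_in=\lambda e_i,\qquad D_ie_j=\delta_{ij}(\lambda'\tau+\alpha_2n)+\alpha_3\epsilon_{ijl}e_l.$$

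For $k\ne i$ we have $[V_k,D_i]=0$. Applying this to $e_k$, $e_i$ and $n$ gives $\alpha_1=0$, $\alpha_2=0$ and $\alpha_3=0$ in turn. Finally,

$$0=[\rho'(x_1),\rho'(x_2)]e_2=a(\lambda'-\lambda)e_1,$$

so $\rho'$ is determined by $\lambda$.

Every $\lambda$ occurs. The map $T$ which fixes $e_i,\tau$ and sends $n$ to $n-(\lambda/a)\tau$ commutes with $\mathfrak h$ and fixes $d\mathfrak m$. Hence $\rho'=T\rho T^{-1}$ gives another affine representation, whose calculus is

$$\begin{aligned}&[x_i,dx_j]=\delta_{ij}\Big(\lambda\,dt-\frac\varphi{m\tilde\kappa}\Big),&&[x_i,dt]=\frac{dx_i}{\tilde\kappa},&&[x_i,\varphi]=m\lambda\,dx_i,\\ &[t,dx_j]=0,&&[t,dt]=\frac{dt}{\tilde\kappa},&&[t,\varphi]=2m\lambda\,dt-\frac\varphi{\tilde\kappa}.\end{aligned} \tag{7.2}$$

The member $\lambda=0$ is the limit of the first two rows of (4.1). This proves d).

## 8. Conclusions

The Hopf algebra axioms, the bicrossproduct conditions and the Jacobi, Leibniz and covariance equations of [4] all follow from the closure (2.5) of eleven affine maps. The two Galilean deformations reflect the constraint $a=\eta b$: as $\eta\to0$, either $a$ tends to zero and time commutes with space, or $b$ is unbounded and $\chi$ is lost. The proof also shows that the calculi (7.2) are all isomorphic, since they differ only by the redefinition $\varphi\to\varphi-m\lambda\tilde\kappa\,dt$.

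## Appendix A: Bicrossproducts and cocycles

**Bicrossproducts.** This is the matched pair construction of Takeuchi and Majid [13,14]. In the notation of Sec. 2, let $\sigma_h(g)=\mathrm{Ad}_{g^{-1}}h=\mu_h(g)+\beta_h(g)$. For $h,k\in\mathfrak h$ we have $\hat h\sigma_k=-[\mu_h,\sigma_k]$. Since $\mathrm{Ad}$ preserves brackets and is a group action,

$$\sigma_{[h,k]}=[\beta_h,\beta_k]-\hat h\sigma_k+\hat k\sigma_h-[\mu_h,\mu_k], \tag{A.1}$$

$$\sigma_h(gg')=\mathrm{Ad}_{g'^{-1}}\mu_h(g)+\sigma_{\beta_h(g)}(g'). \tag{A.2}$$

The four components of these two identities give the bialgebra axioms.

1. The $\mathfrak m$-part of (A.1) is $\widehat{[h,k]}=-[\hat h,\hat k]$. So $\mathfrak h$ acts on $\mathcal T$ from the right by derivations, and the smash product algebra $K=\mathcal U(\mathfrak h)\otimes\mathcal T$ exists.

2. The $\mathfrak h$-part of (A.1) is $\beta_{[h,k]}=[\beta_h,\beta_k]-\hat h\beta_k+\hat k\beta_h$. This is $\Delta[h,k]=[\Delta h,\Delta k]$.

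3. The $\mathfrak m$-part of (A.2) says that, for every smooth $f$ and with $\Delta f(g,g')=f(gg')$,
$$\Delta(\hat hf)=\big(\hat h\otimes1+h^{(1)}\otimes\widehat{h^{(2)}}\big)\Delta f. \tag{A.3}$$
This is $\Delta[f,h]=[\Delta f,\Delta h]$.

4. The $\mathfrak h$-part of (A.2) is $\beta_h(gg')=\beta_{\beta_h(g)}(g')$. This is coassociativity on $h$.

Since $\sigma_h(1)=h$, the formulas $\varepsilon(h)=0$ and $\varepsilon(f)=f(1)$ define a counit.

For the antipode we use Takeuchi's geometric series argument. Filter $K$ by the degree in $\mathfrak h$, so that $K_0=\mathcal T$ and $\Delta K_n\subset\sum_iK_i\otimes K_{n-i}$. If a linear map vanishes on $K_0$, its $(n+1)$-st convolution power vanishes on $K_n$. Any map agreeing with the convolution unit on $K_0$ is therefore invertible. This applies to $S'*\mathrm{id}$ and $\mathrm{id}*S'$, where $S'$ is any linear extension of the antipode of $\mathcal T$. So $\mathrm{id}$ is invertible and $K$ is a Hopf algebra. By (2.7) it is the bicrossproduct with $f\triangleleft h=\hat hf$ and $\beta(h)=\beta_h$.

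**Cocycles.** This is the central case of the theory of cleft extensions [14–16]. Let $A$ be a central Hopf subalgebra of a Hopf algebra $K$, with augmentation ideal $A^+$, and let $\pi:K\to H=K/KA^+$ be the quotient map. Given an $A$-linear coalgebra map $p:K\to A$ with $p(1)=1$, define for $k\in K$ and $h,h'\in H$

$$\begin{gathered}j(\pi k)=k_{(1)}\,Sp(k_{(2)}),\qquad\tilde\beta(\pi k)=p(k_{(1)})\,Sp(k_{(3)})\otimes\pi k_{(2)},\\ \xi(h,h')=p\big(j(h)j(h')\big).\end{gathered} \tag{A.4}$$

The first two maps are well defined, because multiplying $k$ by $q\in A$ multiplies their values by $\varepsilon(q)$. Since $Sp$ is the convolution inverse of $p$,

$$pj=\varepsilon,\qquad k=j(\pi k_{(1)})\,p(k_{(2)}),\qquad\Delta j(\pi k)=k_{(1)}Sp(k_{(3)})\otimes j(\pi k_{(2)}). \tag{A.5}$$

The third identity gives $(\pi\otimes\mathrm{id})\Delta j=(\mathrm{id}\otimes j)\Delta$. Together with the first two, this shows that $h\otimes q\mapsto j(h)q$ is a bijection $H\otimes A\to K$ with inverse $(\pi\otimes p)\Delta$.

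Applying this inverse to $j(h)j(h')$, and inserting the second identity of (A.5) into the third, we get

$$j(h)j(h')=j(h_{(1)}h'_{(1)})\,\xi(h_{(2)},h'_{(2)}),\qquad\Delta j(h)=\big(j(h_{(1)})\otimes1\big)\,(\mathrm{id}\otimes j)\tilde\beta(h_{(2)}).$$

These are the product and coproduct of the cocycle bicrossproduct with coaction $\tilde\beta$, cocycle $\xi$, trivial action and trivial dual cocycle. The cocycle and compatibility conditions need no separate check: they are the images under $p$ and $\pi$ of the bialgebra axioms, which already hold in $K$.

## References

1. J. Lukierski, A. Nowicki, H. Ruegg and V. N. Tolstoy, *Phys. Lett.* **B264**, 331 (1991).
2. S. Majid and H. Ruegg, *Phys. Lett.* **B334**, 348 (1994).
3. A. Sitarz, *Phys. Lett.* **B349**, 42 (1995).
4. J. A. de Azcárraga and J. C. Pérez Bueno, *J. Math. Phys.* **36**, 6879 (1995), q-alg/9505004.
5. S. Giller, P. Kosiński, M. Majewski, P. Maślanka and J. Kunz, *Phys. Lett.* **B286**, 57 (1992).
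6. J. A. de Azcárraga and J. C. Pérez Bueno, *Deformed and extended Galilei group Hopf algebras*, q-alg/9602032.
7. J. Kowalski-Glikman and S. Nowak, *Quantum κ-Poincaré algebra from de Sitter space of momenta*, hep-th/0411154.
8. M. Arzano and J. Kowalski-Glikman, *A group theoretic description of the κ-Poincaré Hopf algebra*, arXiv:2204.09394.
9. L. Freidel, J. Kowalski-Glikman and S. Nowak, *Int. J. Mod. Phys.* **A23**, 2687 (2008), arXiv:0706.3658.
10. C. Duval, G. Burdet, H. P. Künzle and M. Perrin, *Phys. Rev.* **D31**, 1841 (1985).
11. S. L. Woronowicz, *Commun. Math. Phys.* **122**, 125 (1989).
12. S. Majid and W.-Q. Tao, *Noncommutative differentials on Poisson-Lie groups and pre-Lie algebras*, arXiv:1412.2284.
13. M. Takeuchi, *Commun. Algebra* **9**, 841 (1981); for the antipode argument, *J. Math. Soc. Japan* **23**, 561 (1971).
14. S. Majid, *J. Algebra* **130**, 17 (1990); *Foundations of Quantum Group Theory*, Cambridge Univ. Press (1995), Ch. 6.
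15. S. Majid and Ya. S. Soibelman, *J. Algebra* **163**, 68 (1994).
16. N. Andruskiewitsch, *Can. J. Math.* **48**, 3 (1996), Sec. 3.1, and the work with J. Devoto reviewed there.
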